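\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}_{\infty}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\Lad}{\mathbb{L}}
\newcommand{\Tri}{\mathbb{T}}
\newcommand{\define}[1]{\textbf{#1}}

\title{Sofic Skeletons of Groups Through Follower Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The skeleton of a finitely generated group is the subshift formed by the labels of the bi-infinite self-avoiding walks on one of its Cayley graphs. Aubrun and Bitar proved that a group has a sofic skeleton if and only if it is plain, $\Z\times\Z/2\Z$ or $\D\times\Z/2\Z$. We give a short, elementary proof, based on Menger's theorem and on the fact that a decreasing sequence of follower sets of a sofic subshift stabilizes. The argument also identifies the graph: a Cayley graph with a sofic skeleton has finite blocks, or is the ladder or the triangular ladder.

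\medskip
\noindent{\small\textit{Keywords:} Self-avoiding walk, Cayley graph, sofic subshift, subshift of finite type, follower set, plain group.}
\end{abstract}

\section{Introduction}

This article is about the Cayley graphs whose bi-infinite self-avoiding walks can be recognized by a finite automaton. A walk is self-avoiding when its vertices are pairwise distinct. On a Cayley graph each walk spells a word in the generators, so such walks can be studied as a formal language, as Lindorfer and Woess did~\cite{LW20}, or as a dynamical system. The second approach is due to Aubrun and Bitar~\cite{AB23,AB24}. To a group $G$ with a finite symmetric generating set $S$ they attach the \emph{skeleton} $X_{G,S}\subseteq S^{\Z}$, the subshift of labels of bi-infinite self-avoiding walks on the Cayley graph $\Gamma(G,S)$.

\subsection*{The Classification}

Aubrun and Bitar determined which groups have a skeleton in each of the two basic classes of subshifts. The answer involves plain groups, that is, free products of finitely many finite and infinite cyclic groups, and the infinite dihedral group $\D$.

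\begin{thmx}[\cite{AB24}]\label{intro:SFT}
A finitely generated group $G$ has a finite generating set $S$ for which $X_{G,S}$ is a subshift of finite type if and only if $G$ is plain.
\end{thmx}

\begin{thmx}[\cite{AB24}]\label{intro:sofic}
A finitely generated group $G$ has a finite generating set $S$ for which $X_{G,S}$ is sofic if and only if $G$ is plain, $\Z\times\Z/2\Z$ or $\D\times\Z/2\Z$.
\end{thmx}

Our purpose is a simpler proof of Theorem~\ref{intro:sofic}; Theorem~\ref{intro:SFT} comes out along the way. We deduce the hard direction from a statement about graphs. Write $\Lad$ for the bi-infinite ladder and $\Tri=\Gamma(\Z,\{\pm1,\pm2\})$ for the triangular ladder.

\begin{thmx}\label{intro:graph}
If $X_{G,S}$ is sofic, then either every block of $\Gamma(G,S)$ is finite, or $\Gamma(G,S)$ is isomorphic to $\Lad$ or to $\Tri$.
\end{thmx}

\subsection*{Relation to Earlier Work}

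The only previous proof of Theorem~\ref{intro:sofic} that we know is that of~\cite{AB24}. It applies the Pumping Lemma to periodic ladders inside the Cayley graph. Producing these requires Halin's theory of automorphisms of infinite graphs~\cite{Hal73}, the results of~\cite{LW20} on strips and thick ends, and a separate argument for torsion groups. The proof ends with the structure theorem for virtually cyclic groups.

We keep the idea, from~\cite{LW20} and~\cite{AB24}, that a ladder with side exits defeats a finite automaton. The difference is that follower sets make this work for ladders that are not periodic (Lemmas~\ref{lem:fork} and~\ref{lem:exit}). Such ladders are easy to find in any infinite block, and none of the results just listed is then needed. From outside we use only textbook facts: Menger's theorem, K\H{o}nig's lemma, the finiteness of follower sets, and the basic theory of free products.

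Several auxiliary steps are known, and we prove them for completeness. That finite blocks force a plain group is due to Haring-Smith~\cite{HS83}; see also~\cite{EP22}. Ladders in infinite $2$-connected graphs are well understood; see~\cite{ADO22} for a much finer result. The finiteness of cuts used in Lemma~\ref{lem:cut} is a special case of~\cite[Proposition 4.2]{TW93}. Translating a smallest cut to every vertex, as in Lemma~\ref{lem:cover}, is a standard device for two-ended transitive graphs; see for instance~\cite{DM11}.

\paragraph{Structure of the Article}
Section~\ref{sec:background} fixes the vocabulary. Section~\ref{sec:SFT} deals with Cayley graphs that contain no subdivided one-way ladder, and proves Theorem~\ref{intro:SFT}. Section~\ref{sec:sofic} deals with those that contain one, and proves Theorems~\ref{intro:sofic} and~\ref{intro:graph}.

\section{Background and Definitions}\label{sec:background}

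\subsection{Symbolic Dynamics}

A \define{subshift} $X$ consists of the bi-infinite words over a finite alphabet that have no factor in a given set of forbidden words. It is of \define{finite type} (an SFT) if that set can be chosen finite, and \define{sofic} if it can be chosen regular. The \define{language} $\lang(X)$ is the set of finite factors of elements of $X$. A subshift is sofic exactly when its language is regular, so a union of two sofic subshifts is sofic. The \define{follower set} of $w\in\lang(X)$ is
$$F(w)=\{u\mid wu\in\lang(X)\}.$$
Clearly $F(w')\subseteq F(w)$ when $w$ is a suffix of $w'$. A sofic subshift has only finitely many follower sets~\cite[Theorem 3.2.10]{LM21}.

\subsection{Groups and Cayley Graphs}

Generating sets are finite, symmetric, and do not contain the identity. The \define{Cayley graph} $\Gamma=\Gamma(G,S)$ has vertex set $G$, and $g$ is adjacent to $gs$ for each $s\in S$. The step from $g$ to $gs$ has label $s$. The graph is $|S|$-regular, and $G$ acts on it by left translation, freely and transitively on vertices. We write $d$ for its metric. The \define{skeleton} $X_{G,S}\subseteq S^\Z$ is obtained by forbidding all non-empty words that represent the identity.

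A group is \define{plain} if it is a free product $G_1\ast\dots\ast G_k\ast\mathbb{F}_m$ with $k,m\geq0$, the $G_i$ finite, and $\mathbb{F}_m$ free of rank $m$. In particular $\Z$ and $\D=\Z/2\Z\ast\Z/2\Z$ are plain. By Bass--Serre theory~\cite[\S I.5.4]{Ser80}, a group is plain if it acts on a tree without inversions, with finitely many orbits, finite vertex stabilizers and trivial edge stabilizers.

A \define{block} of $\Gamma$ is a maximal connected subgraph that has no cut vertex of its own. Joining each vertex of $\Gamma$ to the blocks that contain it yields a tree.

Since $\Gamma$ is locally finite and transitive, we can fix a constant $R$ with the following property.
\begin{itemize}
\item[(D)] If two neighbors of a vertex $v$ are connected in $\Gamma-v$, then they are joined in $\Gamma-v$ by a path of length at most $R$.
\end{itemize}

\subsection{Rays and Half-Ladders}

Paths, \define{rays} (one-way infinite) and \define{double rays} (two-way infinite) never repeat a vertex. Thus $X_{G,S}$ is the set of labels of double rays. By K\H{o}nig's lemma, every vertex of an infinite, connected, locally finite graph is the start of a ray. Two rays of $\Gamma$ are \define{equivalent} if, for every finite set $K$, they have tails in the same component of $\Gamma-K$. This is the same as being joined by infinitely many disjoint paths. We use Menger's theorem in the following familiar form.

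\begin{lemma}\label{lem:menger}
Let $U$ be a finite set of vertices in a locally finite graph, and let $k\geq1$. Either $k+1$ disjoint rays start in $U$, or some set of at most $k$ vertices meets every ray that starts in $U$.
\end{lemma}

\begin{proof}
Let $U_n$ be the set of vertices at distance $n$ from $U$. Every ray starting in $U$ reaches $U_n$. If at most $k$ vertices separate $U$ from some $U_n$, we are done. Otherwise Menger's theorem gives $k+1$ disjoint paths from $U$ to $U_n$ for every $n$, and K\H{o}nig's lemma gives the rays.
\end{proof}

\begin{definition}
A \define{fork} is a pair of rays $(A,B)$ that start at the same vertex $o$, the \define{origin}, and share no other vertex. A \define{half-ladder} is the union of a fork, whose rays are the \define{rails}, and of infinitely many disjoint paths from $A-o$ to $B-o$ with no inner vertex on the rails, the \define{rungs}.
\end{definition}

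Two disjoint rays joined by infinitely many disjoint paths contain, together with these paths, a half-ladder. Indeed, shorten the paths so that only their ends lie on the rays. Use one of them to join two tails into a fork, and discard the finitely many that meet the deleted initial segments.

For every finite set $K$, all but finitely many vertices of a half-ladder $L$ lie in a single component of $L-K$. Hence a ray that meets $L$ infinitely often is equivalent to the rails.

\section{SFT Skeletons}\label{sec:SFT}

\begin{proposition}\label{prop:plain}
If $\Gamma$ contains no half-ladder, then its blocks are finite and $G$ is plain.
\end{proposition}

\begin{proof}
Suppose some block is infinite, and take a ray $P=(p_0,p_1,\dots)$ in it. For each $i\geq1$, property (D) gives a path of length at most $R$ from $p_{i-1}$ to $p_{i+1}$ that avoids $p_i$. Let $H$ be the union of $P$ and these paths. After deleting any one vertex, $H$ still contains a ray starting at $p_0$ or $p_1$. By Lemma~\ref{lem:menger}, $H$ contains two disjoint rays. They stay within distance $R$ of $P$, so both are equivalent to $P$, and they yield a half-ladder. This is a contradiction.

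So the blocks are finite. Consider the action of $G$ on the tree of vertices and blocks. It has no inversions, and it has finitely many orbits because finitely many blocks contain the identity. As $G$ acts freely on the vertices of $\Gamma$, the edges of the tree have trivial stabilizers and the blocks have finite ones. Hence $G$ is plain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:SFT}]
Let $G=G_1\ast\dots\ast G_k\ast\mathbb{F}_m$ be plain. Let $S$ consist of the non-trivial elements of the $G_i$, a basis of $\mathbb{F}_m$, and the inverses of this basis. To define $X_{G,S}$ it suffices to forbid the non-empty words $w$ that represent the identity and have no shorter non-empty factor that does. By the normal form theorem for free products, the letters of such a word all come from one free factor. Then $|w|=2$ or $|w|\leq|G_i|$ for some $i$, so $X_{G,S}$ is an SFT.

Conversely, suppose $X_{G,S}$ is defined by a finite set $\mathcal{F}$ of forbidden words. Let $X_n$ be the subshift that forbids the non-empty words of length at most $n$ representing the identity. The $X_n$ decrease to $X_{G,S}$. By compactness, some $X_n$ contains no word of $\mathcal{F}$, and then $X_n=X_{G,S}$. If $w$ labeled a simple cycle of length greater than $n$, the bi-infinite repetition of $w$ would lie in $X_n\setminus X_{G,S}$. So simple cycles have bounded length, $\Gamma$ contains no half-ladder, and Proposition~\ref{prop:plain} applies.
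\end{proof}

\section{Sofic Skeletons}\label{sec:sofic}

We start with the two exceptional groups. Both have the ladder as a Cayley graph, which is the example used in~\cite{AB24}.

\begin{lemma}\label{lem:examples}
The groups $\Z\times\Z/2\Z$ and $\D\times\Z/2\Z$ have sofic skeletons.
\end{lemma}

\begin{proof}
Write $G=H\times\langle s\rangle$ with $H\in\{\Z,\D\}$ and $s^2=1$. Let $S_0$ be a two-element symmetric generating set of $H$ whose Cayley graph is a line, and let $S=S_0\cup\{s\}$. With $c$ ranging over $S_0$, define two sofic subshifts:
\begin{itemize}
\item $Y_1$ forbids $cc^{-1}$, $ss$ and $csc^{-1}$;
\item $Y_2$ forbids $cc^{-1}$ and all words with two occurrences of $s$.
\end{itemize}
We show that $X_{G,S}=Y_1\cup Y_2$. In an element of $Y_1$, every non-empty factor other than $s$ has non-trivial image in $H$. In an element of $Y_2$, every non-empty factor has non-trivial image in $\langle s\rangle$ or in $H$. Thus $Y_1\cup Y_2\subseteq X_{G,S}$.

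Now let $x\in X_{G,S}\setminus Y_1$, so that $x$ contains some $csc^{-1}$. Suppose $x$ contains another $s$, and take one nearest to the central letter of this factor. In $x$, a letter of $S_0$ determines any adjacent letter of $S_0$, since it cannot be next to its inverse. So $x$ contains $susu^{-1}$ or $usu^{-1}s$ for some word $u$ over $S_0$. Both represent the identity, which is impossible. Hence $x\in Y_2$.
\end{proof}

\subsection{Follower Sets and Half-Ladders}

From here to the end of Proposition~\ref{prop:graph} we assume that $X_{G,S}$ is sofic. This assumption is used only through the next lemma.

\begin{lemma}\label{lem:fork}
Every ray $A$ has a finite initial segment $A^0$ with the following property: if $(A',B')$ is a fork and $A'$ begins with $A^0$, then $(A,B')$ is also a fork.
\end{lemma}

\begin{proof}
Write $A=(a_0,a_1,\dots)$, and let $w_n$ be the label of the path $(a_n,a_{n-1},\dots,a_0)$. If $w_N\notin\lang(X_{G,S})$ for some $N$, then no fork has a ray beginning with $(a_0,\dots,a_N)$, and this segment will do. Otherwise the follower sets $F(w_n)$ decrease with $n$, so they are constant from some index $N$ on. Put $A^0=(a_0,\dots,a_N)$.

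Let $(A',B')$ be as in the statement, and let $u$ be the label of an initial segment of $B'$. Since $A'\cup B'$ is a double ray, $u\in F(w_N)$. So for every $n\geq N$ the word $w_nu$ lies in $\lang(X_{G,S})$, and labels a self-avoiding walk. This means that the segment of $B'$ avoids $a_1,\dots,a_n$. As the segment and $n$ are arbitrary, $(A,B')$ is a fork.
\end{proof}

We apply the lemma to the two situations of Figure~\ref{fig:forks}. The first is treated now, and the second in Proposition~\ref{prop:graph}.

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[scale=0.85]
\foreach \s in {0,8}{
  \begin{scope}[shift={(\s,0)}]
  \draw[gray] (6,1)--(0.5,1)--(0,0.5)--(0.5,0)--(6,0);
  \foreach \x in {1,2,4,5}{\draw[gray] (\x,0)--(\x,1);}
  \node[left] at (0,0.5) {$o$};
  \node[right] at (6,1) {$A$};
  \node[right] at (6,0) {$B$};
  \node[red,above] at (1.5,1) {$A'$};
  \node[blue,below] at (1.5,0) {$B'$};
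  \end{scope}}
\draw[gray] (3,0)--(3,1);
\draw[red,very thick,->] (0,0.5)--(0.5,1)--(2.5,1)--(3.3,1.8);
\draw[blue,very thick,->] (0,0.5)--(0.5,0)--(4,0)--(4,1)--(5.8,1);
\draw[red,very thick,->] (8,0.5)--(8.5,1)--(10.5,1)--(11.5,0)--(13.8,0);
\draw[blue,very thick,->] (8,0.5)--(8.5,0)--(10.5,0)--(11.5,1)--(13.8,1);
\end{tikzpicture}
\caption{An exit from a half-ladder, and two crossing edges. In each case $(A',B')$ is a fork and $(A,B')$ is not, so neither can occur far from $o$.}
\label{fig:forks}
\end{figure}

Given a half-ladder $L$ with rails $A,B$ and origin $o$, let $K_r$ be the ball of radius $r$ around $o$ in $\Gamma$. Let $T_r$ be the component of $\Gamma-K_r$ that contains all but finitely many vertices of $L$. The sets $T_r$ decrease with $r$.

\begin{lemma}\label{lem:exit}
For every half-ladder $L$ there is $r_0$ such that every ray in $T_{r_0}$ meets $L$. Consequently, every ray in $T_{r_0}$ is equivalent to the rails.
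\end{lemma}

\begin{proof}
Choose $r_0$ so that $K_{r_0}$ contains the segments $A^0,B^0$ of Lemma~\ref{lem:fork} and the finitely many rungs that meet them. Suppose a ray in $T_{r_0}$ avoids $L$. Joining it to $L$ by a shortest path in $T_{r_0}$, we get a ray $E$ in $T_{r_0}$ whose first vertex $v$ is its only vertex in $L$. By symmetry we may assume $v\notin B$.

Let $A'$ go from $o$ to $v$ along $A$, and along part of a rung if $v\notin A$, and then follow $E$. It begins with $A^0$ and has finitely many vertices in $L$. So there is a rung such that $A'$ avoids both the rung and the tail of $A$ starting at its end. Let $B'$ follow $B$, then this rung, then this tail. Now $(A',B')$ is a fork and $(A,B')$ is not, contradicting Lemma~\ref{lem:fork}.

Applied to tails, the first assertion shows that every ray in $T_{r_0}$ meets $L$ infinitely often. This gives the second.
\end{proof}

\begin{lemma}\label{lem:three}
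There are no three disjoint equivalent rays in $\Gamma$.
\end{lemma}

\begin{proof}
Suppose $P_1,P_2,P_3$ are such rays. There are infinitely many disjoint paths from $P_1$ to $P_2\cup P_3$, and we may shorten them so that no inner vertex lies on the three rays. Infinitely many end on the same ray, say $P_2$. They yield a half-ladder disjoint from $P_3$. But $P_3$ is equivalent to its rails, so it has a tail in the corresponding set $T_{r_0}$. This contradicts Lemma~\ref{lem:exit}.
\end{proof}

\subsection{From a Half-Ladder to the Whole Graph}

Fix a half-ladder $L$, with $A$, $B$, $o$ and $r_0$ as above. Call a ray an \define{$L$-ray} if it starts at $o$ and is equivalent to the rails. The plan is to find a cut of two vertices, and to translate it so as to show that the rails pass through every distant vertex of $T_{r_0}$. Regularity of $\Gamma$ will then leave two ways to place the edges between the rails.

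\begin{lemma}\label{lem:cut}
There are two vertices $x,y$ with $d(x,y)\leq R$ such that $\Gamma-\{x,y\}$ has at least two infinite components.
\end{lemma}

\begin{proof}
Up to translation there are finitely many pairs of vertices at distance at most $R$, and deleting such a pair leaves finitely many components. Choose $r\geq r_0$ so that every \emph{finite} component arising in this way has at most $r$ vertices.

By Lemmas~\ref{lem:exit} and~\ref{lem:three}, $T_r$ does not contain three disjoint rays. Apply Lemma~\ref{lem:menger} to $T_r$, with $U$ the set of its vertices adjacent to $K_r$. After its last visit to $K_r$, an $L$-ray continues as a ray of $T_r$ starting in $U$. So we obtain a set $Z\subseteq T_r$ of at most two vertices that meets every $L$-ray. It meets both rails and does not contain $o$, so $Z=\{x,y\}$ with $x\in A$ and $y\in B$.

Let $C$ be the component of $\Gamma-Z$ containing $K_r$, and $C'$ the one containing the part of $A$ after $x$. They are distinct, since otherwise some $L$-ray would avoid $Z$. The two neighbors of $x$ along $A$ lie in $C$ and $C'$ respectively, and are connected in $L-x$. By (D) they are joined in $\Gamma-x$ by a path of length at most $R$. This path must pass through $y$, so $d(x,y)\leq R$. Finally, $C'$ is infinite, and so is $C$ because $|C|\geq|K_r|>r$.
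\end{proof}

\begin{lemma}\label{lem:cover}
Every fork made of two $L$-rays contains all the vertices of $T_{r_0+R}$.
\end{lemma}

\begin{proof}
Let $v\in T_{r_0+R}$, and translate the pair of Lemma~\ref{lem:cut} to a pair $Z$ containing $v$. The ball of radius $R$ around $v$ is connected and misses $K_{r_0}$, so $Z\subseteq T_{r_0}$.

As $K_{r_0}$ is connected and $\Gamma-Z$ has two infinite components, some infinite component $C$ is disjoint from $K_{r_0}$. It has a neighbor in $Z$, so $C\subseteq T_{r_0}$. Now $C$ contains a ray, and by Lemma~\ref{lem:exit} this ray is equivalent to the rails. Hence every $L$-ray has a tail in $C$. It starts outside $C$, so it meets $Z$. The two rays of the fork meet $Z$ in different vertices, and one of these is $v$.
\end{proof}

\begin{proposition}\label{prop:graph}
If $X_{G,S}$ is sofic and $\Gamma$ contains a half-ladder, then $\Gamma$ is isomorphic to $\Lad$ or to $\Tri$.
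\end{proposition}

\begin{proof}
Write $A=(a_0,a_1,\dots)$, $B=(b_0,b_1,\dots)$ and $T=T_{r_0+R}$. By Lemma~\ref{lem:cover}, $T\subseteq A\cup B$. All but finitely many vertices of $L$ lie in $T$ together with their neighbors. In particular, infinitely many rungs are single edges. The following hold for all large $i$, and also with the rails exchanged.
\begin{itemize}
\item[(i)] \emph{The only neighbors of $a_i$ on $A$ are $a_{i-1}$ and $a_{i+1}$.} Another neighbor would give a shortcut of $A$ that skips $a_{i-1}$ or $a_{i+1}$. The shortened ray and $B$ would contradict Lemma~\ref{lem:cover}. Therefore $a_i$ has exactly $q=|S|-2$ neighbors on $B$, and $q\geq1$.
\item[(ii)] \emph{There are no crossing edges $a_ib_l$ and $a_kb_j$ with $i<k$ and $j<l$.} Otherwise the fork
$$A'=(a_0,\dots,a_i,b_l,b_{l+1},\dots),\qquad B'=(b_0,\dots,b_j,a_k,a_{k+1},\dots)$$
would contradict Lemma~\ref{lem:fork}.
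\end{itemize}
By local finiteness, a vertex of large index is adjacent only to vertices of large index. All indices below are large, so (i) and (ii) apply to them.

Suppose $a_i$ is adjacent to $b_j$ and $b_l$, and $j<m<l$. By (ii), the only possible neighbor of $b_m$ on $A$ is $a_i$. This contradicts (i), since here $q\geq2$. Thus a vertex has at most two neighbors on the opposite rail, and if it has two they are consecutive.

If $q=1$, the edges between the rails form a matching without crossings. An edge $a_ib_j$ therefore forces the edge $a_{i+1}b_{j+1}$, and suitable tails of the rails induce a one-way ladder.

If $q=2$, let $a_i$ be adjacent to $b_j$ and $b_{j+1}$. The second neighbor of $b_{j+1}$ on $A$ is $a_{i-1}$ or $a_{i+1}$, and (ii) excludes $a_{i-1}$. In the same way, the second neighbor of $a_{i+1}$ on $B$ is $b_{j+2}$, and so on. So two terms of the sequence $b_j,a_i,b_{j+1},a_{i+1},\dots$ are adjacent exactly when their positions differ by $1$ or $2$.

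Thus $\Gamma$ has balls of every radius that are isomorphic, center to center, to those of $\Lad$ if $q=1$, and to those of $\Tri$ if $q=2$. By transitivity we may keep the centers fixed. K\H{o}nig's lemma then assembles these isomorphisms into an isomorphism of the whole graphs.
\end{proof}

\subsection{Proof of the Classification}

Theorem~\ref{intro:graph} follows at once from Propositions~\ref{prop:plain} and~\ref{prop:graph}. It remains to read off the groups.

\begin{proof}[Proof of Theorem~\ref{intro:sofic}]
The listed groups have sofic skeletons by Theorem~\ref{intro:SFT} and Lemma~\ref{lem:examples}. Conversely, let $X_{G,S}$ be sofic. If $\Gamma$ contains no half-ladder, then $G$ is plain by Proposition~\ref{prop:plain}. Otherwise, by Proposition~\ref{prop:graph}, $G$ is an infinite subgroup of $\operatorname{Aut}(\Lad)$ or of $\operatorname{Aut}(\Tri)$.

The rungs of $\Lad$ are the edges that lie on two $4$-cycles, so automorphisms permute them and $\operatorname{Aut}(\Lad)=\D\times\Z/2\Z$. The edges $\{n,n+1\}$ of $\Tri$ are those that lie on two triangles, so $\operatorname{Aut}(\Tri)=\D$. In both cases $G$ embeds in $\D\times\Z/2\Z$. Its projection $H$ to $\D$ is infinite, hence isomorphic to $\Z$ or $\D$. If the projection is injective, then $G\cong H$ is plain. If not, $G$ contains the factor $\Z/2\Z$, and $G\cong H\times\Z/2\Z$.
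\end{proof}

\begin{remark}
Identifying the graph before the group also avoids a difficulty in the last step of the arXiv version of~\cite{AB24}. There, every infinite virtually cyclic group is written as $\Z\ltimes F$ or $\D\ltimes F$ with $F$ finite. This is not always possible. The amalgam $\Z/4\Z\ast_{\Z/2\Z}\Z/4\Z$ has finite abelianization and only one involution, so it neither maps onto $\Z$ nor contains $\D$. The proof above covers such groups with no extra work.
\end{remark}

\end{document}
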